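\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\qQ}{\mathrm{q}_{\QQ}}
\newcommand{\no}[1]{\ensuremath{#1^{o}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
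\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}
\title{The classification of $\QQ$-Fano threefolds of index $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify $\QQ$-Fano threefolds of Fano index $7$, with no assumption on $\dim|-K_X|$. They form eleven families: $\PP(1^2,2,3)$, four families of weighted hypersurfaces, two families of quotients of hypersurfaces by an involution, and four families of codimension $4$ or $5$ given by explicit equations.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to complete the biregular classification of $\QQ$-Fano threefolds of index $7$. A \emph{$\QQ$-Fano threefold} is a complex projective threefold $X$ of Picard number one with terminal $\QQ$-factorial singularities and ample $-K_X$. Its index $\qQ(X)$ is the largest $q$ such that $-K_X\sim_{\QQ}qA$ for a Weil divisor $A$. One always has $\qQ(X)\le19$ \cite{Su}.

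For $\qQ(X)=7$ there are $23$ numerical candidates, which we number \no{1}--\no{23} as in \cite{P16}. Prokhorov \cite{P16} described the threefolds with $\dim|-K_X|\ge15$, that is, the cases \no{1}--\no{12}. Examples are known in the cases \no{14}, \no{20} \cite{BS}, \no{18}, \no{19} \cite{CD} and \no{16}, \no{17} \cite{P22} (see also \cite{Kh}). An inequality of H.~Liu and J.~Liu \cite{LL} excludes \no{13} and \no{21}. These works do not determine all the threefolds of any of the occurring types with $\dim|-K_X|<15$, and they leave \no{15} open. We remove the assumption on $\dim|-K_X|$.

\begin{theorem}\label{main}
Every $\QQ$-Fano threefold $X$ with $\qQ(X)=7$ belongs to one of the following eleven families, and each of them contains such threefolds.
\begin{center}\rm\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
No.&$\dim|-K_X|$&$X$\\\hline
\no{3}&$30$&$\PP(1^2,2,3)$\\
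\no{9}&$18$&$X_6\subset\PP(1,2^2,3,5)$\\
\no{12}&$15$&$X_6\subset\PP(1,2,3^2,4)$\\
\no{14}&$12$&$X_8\subset\PP(1,2,3,4,5)$\\
\no{16}&$7$&$X_6/\mumu_2\subset\PP(1,2,3^2,4)/\mumu_2(0,1,0,1,1)$, invariant equation\\
\no{17}&$6$&$X_8/\mumu_2\subset\PP(1,2,3,4,5)/\mumu_2(0,1,1,1,1)$, invariant equation\\
\no{18}&$5$&$X\subset\PP(2,3^2,4,5,7,8,11)$, equations in \ref{nine}\\
\no{19}&$4$&$X\subset\PP(2,3,4,5^2,6,7,8)$, equations in \ref{nine}\\
\no{20}&$3$&$X_{14}\subset\PP(2,3,4,5,7)$\\
\no{22}&$2$&$X\subset\PP(1,6,7,8,9,10,11,12,13)$, equations in \ref{eq22}\\
\no{23}&$2$&$X\subset\PP(3,4,5^2,6,7^2,8,9)$, equations in \ref{eq23}\\\hline
\end{tabular}
\end{center}
\end{theorem}

We do not claim that every choice of coefficients gives a $\QQ$-Fano threefold. In view of the quoted results, it remains to prove the following.

\begin{theorem}\label{tech}
The case \no{15} does not occur. In the cases \no{14}, \no{16}--\no{20}, \no{22} and \no{23} the threefold $X$ is as described in Theorem~\ref{main}.
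\end{theorem}

That the last two families are not empty is then read off from their equations (Examples~\ref{ex23} and~\ref{ex22}). We also get the following, proved at the end of \S\ref{s23}.

\begin{corollary}\label{rat}
A nonrational $\QQ$-Fano threefold with $\qQ(X)\ge6$ is a hypersurface $X_{14}\subset\PP(2,3,4,5,7)$.
\end{corollary}

\begin{remark}
Unlike \cite{P16}, we use no Sarkisov links. We study the common zeros of the first three generators of the graded ring of $X$. If they contain a curve, Nadel vanishing selects a component on which most line bundles of small degree have no cohomology. We analyze it with local invariants modelled on those of Mori \cite[\S2]{M88}. The ring is then recovered by the hyperplane section principle \cite{M75}, as in \cite[\S5]{P16}. The nine equations of \ref{nine} are Freudenthal's rank one equations for a pure cubic algebra. Related formats were used to construct examples in \cite{CD} and \cite{Ta}.
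\end{remark}

\section{Preliminaries}
We work over $\CC$ and denote by $\B(X)$ the basket of indices of $X$.

\begin{table}[h]\small\renewcommand{\arraystretch}{1.25}
\caption{Numerical types}\label{tab}
\begin{tabular}{|l|l|l|l|l|l|}\hline
No.&$\B(X)$&$A^3$&$h^0(kA)$, $1\le k\le7$&$d_1,d_2,d_3$&some of the points\\\hline
\no{12}&$(2,3^2,4)$&$1/12$&$1,2,4,6,8,12,16$&$1,2,3$&\\
\no{13}&$(2^2,3,12)$&$1/12$&&&\\
\no{14}&$(2^2,3,5)$&$1/15$&$1,2,3,5,7,10,13$&$1,2,3$&\\
\no{15}&$(3,6,9)$&$1/18$&$1,1,2,3,5,8,11$&$1,3,4$&$\frac16(1,5,1)$, $\frac19(1,8,7)$\\
\no{16}&$(2^2,3,4,8)$&$1/24$&$0,1,2,3,4,6,8$&$2,3,3$&$\frac18(3,5,7)$\\
\no{17}&$(2,6,10)$&$1/30$&$1,1,1,2,3,5,7$&$1,4,5$&$\frac16(1,5,1)$, $\frac1{10}(1,9,7)$\\
\no{18}&$(2^2,3,11)$&$1/33$&$0,1,2,2,3,5,6$&$2,3,3$&$\frac1{11}(3,8,7)$\\
\no{19}&$(2^3,5,8)$&$1/40$&$0,1,1,2,3,4,5$&$2,3,4$&$\frac15(1,4,2)$, $\frac18(3,5,7)$\\
\no{20}&$(2^3,3,4,5)$&$1/60$&$0,1,1,2,2,3,4$&$2,3,4$&\\
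\no{21}&$(2^4,5,12)$&$1/60$&&&\\
\no{22}&$(2,3,13)$&$1/78$&$1,1,1,1,1,2,3$&$1,6,7$&$\frac1{13}(1,12,7)$\\
\no{23}&$(3,8,9)$&$1/72$&$0,0,1,1,2,2,3$&$3,4,5$&$\frac18(3,5,7)$, $\frac19(4,5,7)$\\\hline
\end{tabular}
\end{table}

\begin{proposition}\label{known}
Let $X$ be a $\QQ$-Fano threefold with $\qQ(X)=7$.
\begin{enumerate}
\item \cite[Th.~1.1, Prop.~2.1]{P16} We have $-K_X\sim7A$. Either $X$ is in one of the first three families of Theorem~\ref{main}, or $\B(X)$ and $A^3$ are as in one of the rows \no{13}--\no{23} of Table~\ref{tab}.
\item \cite[Th.~1.3]{LL} We have $c_1(X)^3<3c_1(X)c_2(X)$.
\item \cite[\S3]{P22}, \cite[Table~2]{P25} If $\Cl(X)$ has torsion, then $X$ is of type \no{16} or \no{17} and the torsion subgroup is $\{0,\Xi\}$. The corresponding double cover $X'$ is a terminal Fano threefold with the basket and degree of type \no{12} or \no{14}, respectively. The numbers $h^0(kA+\Xi)$, $1\le k\le5$, are $1,1,2,3,4$ or $0,1,2,3,4$, respectively.
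\end{enumerate}
\end{proposition}

Since $c_1c_2=24-\sum_{\B}(r-1/r)$, the ratio $c_1^3/c_1c_2$ equals $343/77$ in the cases \no{13} and \no{21}. So they do not occur.

\begin{case}
Put $R=\bigoplus_kH^0(X,kA)$. By Kawamata--Viehweg vanishing, $R$ is Gorenstein with $\omega_R=R(-7)$. It is factorial if $\Cl(X)=\ZZ A$. We work on the stack $\XX=[(\Spec R\setminus0)/\CC^*]$, and all subschemes are taken in $\XX$. Its chart at a point of index $r$ is the index one cover with its $\mumu_r$-action, so $\XX$ has only isolated hypersurface singularities. Local sections of $\OO(k)$ are semi-invariants of weight $k$, and $\omega_\XX=\OO(-7)$.

With this convention the points of the basket have types $\frac1r(a,-a,7)$. Let $ab\equiv1\bmod r$, and let a bar denote the residue modulo $r$. The Riemann--Roch formula \cite[\S10]{YPG}, applied to $\chi(kA)-\chi(kA+K_X)$, gives
\[
h^0(kA)-h^0((k-7)A)=2+\tfrac72k^2A^3-\sum_{\B}\frac{\overline{kb}\,(r-\overline{kb})}{2r},\qquad k\ge1.
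\]
Integrality for $k=1$ determines the types of the points, and the formula then gives the dimensions in Table~\ref{tab}. Each index $r\ge5$ occurs at most once in the basket, so the corresponding point $P_r\in X$ is a cyclic quotient.
\end{case}

\begin{case}\label{setup}
Unless stated otherwise, from now on $X$ is either a $\QQ$-Fano threefold from Table~\ref{tab} with $\Cl(X)=\ZZ A$, or a cover $X'$ as in \ref{known}(3). Choose $f_1\ne0$ of the least positive degree $d_1$, and $f_2\notin(f_1)$ of the least positive degree $d_2$. On $X'$ take them semi-invariant under the involution. Since $f_1$ defines a prime divisor (on $X'/\mumu_2$ in the second case), they form a regular sequence. Put
\[
S=R/(f_1,f_2),\qquad \Gamma=\{f_1=f_2=0\},\qquad \delta=7-d_1-d_2.
\]
Then $\Gamma$ is a Gorenstein curve of degree $A\cdot\Gamma=d_1d_2A^3$, with $\omega_\Gamma=\OO_\Gamma(-\delta)$ and $H^0(\OO_\Gamma(k))=S_k$. Let $d_3>0$ be minimal with $S_{d_3}\ne0$, let $f_3\in R_{d_3}$ be general, and put $\bar R=S/(f_3)$ and $Z=\Gamma\cap\{f_3=0\}$.

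Suppose that $Z$ is finite. Let $m_P$ be its length on the chart at a point $P$ of index $r_P$. Then
\begin{gather}
\sum m_P/r_P=d_1d_2d_3A^3,\label{len}\\
0\longrightarrow\bar R_k\longrightarrow H^0(\OO_Z(k))\longrightarrow(\bar R_{d_3-\delta-k})^\vee\longrightarrow0,\label{dual}
\end{gather}
where the sequence is exact by local duality. We use the hyperplane section principle in the following form. Lifts of generators of $S$ (or of $\bar R$, if $Z$ is finite) generate $R$ together with the $f_i$. Relations in $R$ which reduce to defining relations of the quotient are defining relations of $R$.
\end{case}

\begin{case}\label{val}
Let $\alpha,\beta,\gamma$ be coordinates at $P_r$ with the weights listed in Table~\ref{tab}. For $j$ prime to $r$, let $\nu_j$ be the monomial valuation giving order $\overline{ja}$ to a coordinate of weight $a$. Elements of $R_k$ have order $\equiv jk\bmod r$. We write $\ini(f)$ for the initial form. If $Z$ is finite, then the weighted B\'ezout inequality gives
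\[
m_{P_r}\ \ge\ \overline{jd_1}\cdot\overline{jd_2}\cdot\overline{jd_3}\,\big/\,\nu_j(\alpha)\nu_j(\beta)\nu_j(\gamma).
\]
In the case of equality, the parts of the $f_i$ of order $\overline{jd_i}$ have no common zero but the origin, and they generate the initial ideal of $Z$. We need the following values.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|cccc|cccc|}\hline
\text{No.}&\no{15}&\no{16}&\no{17}&\no{19}&\no{18}&\no{22}&\no{23}&\no{23}\\\hline
r&9&8&10&8&11&13&8&9\\
j&-1&-1&-1&-1&7&-1&-1&4\\
\nu_j(\alpha,\beta,\gamma)&8,1,2&5,3,1&9,1,3&5,3,1&10,1,5&12,1,6&5,3,1&7,2,1\\
m_{P_r}\ge&15&10&10&8&6&7&4&3\\
d_1d_2d_3A^3&2/3&3/4&2/3&3/5&6/11&7/13&5/6&5/6\\\hline
\end{array}
\]
By \eqref{len}, \emph{$Z$ contains a curve in the cases \no{15}, \no{16}, \no{17}, \no{19}}. If $Z$ is finite in the cases \no{18}, \no{22}, \no{23}, then it is supported at the listed points and equality holds there.
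\end{case}

For an integral curve $W\subset\XX$ put $d=A\cdot W$ and $\chi(k)=\chi(\OO_W(k))$.

\begin{lemma}\label{curve}
\begin{enumerate}
\item Let $W\subsetneq\Gamma$ be an integral curve. Then $d<A\cdot\Gamma$, and $H^1(\OO_W(k))=0$ for $k>-\delta-d_3$. In particular, the coarse curve of $W$ is $\PP^1$.
\item If $Z$ is not finite, then it contains an integral curve $W\ne\Gamma$ such that $R_k\to H^0(\OO_W(k))$ is surjective for $k>d_2+d_3-7$, and
\begin{equation}\label{van}
\chi(k)=0\qquad\text{for }-\delta-d_3<k\le d_3,\quad k\ne0.
\end{equation}
In the case \no{22} we assert \eqref{van} only for $k\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $\Gamma$ is Cohen--Macaulay. The space $H^1(\OO_W(k))$ is dual to the subspace of $S_{-\delta-k}$ killed by the ideal of $W$. In our range $S_{-\delta-k}$ is zero or consists of constants.

(2) Let $N$ be sufficiently divisible, and let $\mathfrak a$ be the base ideal of the sections $f_i^{N/d_i}$ of $NA$. At the generic point of a curve in $Z$ there is a valuation of log discrepancy $d_2+d_3$ with $v(f_i)\ge d_i$ for all $i$. Indeed, if $f_3$ is a local parameter, give it the weight $d_3$ and give another parameter the weight $d_2$. Otherwise give both parameters the weight $(d_2+d_3)/2$. Hence the least log canonical threshold $c$ of $\mathfrak a$ at these generic points satisfies $cN\le d_2+d_3$.

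Let $c$ be attained at $W$. For suitable arbitrarily small $\varepsilon,\varepsilon'>0$, the pair $(X,\mathfrak a^{c-\varepsilon}\II_W^{\varepsilon'})$ is log canonical and not klt at the generic point of $W$, and it is klt outside $W$ and a finite set. Fix $k>d_2+d_3-7$. Let $\mu\colon Y\to X$ be a log resolution, let $D$ be the $\QQ$-divisor on $Y$ defined by $\mathfrak a^{c-\varepsilon}\II_W^{\varepsilon'}$, and put
\[
\mathscr F=\mu_*\OO_Y\bigl(K_Y+\lceil\mu^*(kA-K_X)-D\rceil\bigr)\subset\OO_X(kA).
\]
By Nadel vanishing \cite[\S9.4]{La}, $H^1(\mathscr F)=0$. Outside a finite set $\mathscr F$ equals the kernel $\mathscr K$ of $\OO_X(kA)\to\OO_W(k)$. As $\OO_W(k)$ is pure, we have $\mathscr F\subset\mathscr K$. Thus $H^1(\mathscr K)=0$, which is the surjectivity.

Since $f_3$ is general, $R_k$ vanishes on $W$ for $0<k\le d_3$. In particular $W\ne\Gamma$. This gives $H^0(\OO_W(k))=0$ for $0<k\le d_3$, except for $k\le2$ in the cases \no{17}, \no{23} and for $k\le6$ in the case \no{22}. For the remaining asserted values of $k$, raise a section to a power of degree $4$ or $7$. Now apply (1).
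\end{proof}

\begin{case}\label{w}
Let $W\subsetneq\Gamma$ be integral, and let $P\in W$ have index $r$. The order on $W$ of a semi-invariant $f$ is $\frac1r\operatorname{ord}_P(f^r)$, computed on the coarse curve $\PP^1$. Let $w_P(k)$ be the least order of a semi-invariant of weight $k$. It is attained on a monomial. The function $w_P$ is subadditive and $r$-periodic, it vanishes exactly when $r\mid k$, and $w_P(k)\equiv kw_P(1)\bmod\ZZ$. Pushing $\OO_W(k)$ forward to $\PP^1$, we get
\[
\chi(k)=1+kd-\sum_Pw_P(k).
\]
This has the following consequences.

(a) If all the indices on $W$ divide $n$, then $\chi(k+n)>\chi(k)$. If each of them divides $n$ or $n'$, then $\chi(n)+\chi(-n')=1+\chi(n-n')$.

(b) Put $n_P(k)=w_P(k)+w_P(-k)$. This is a positive integer unless $r\mid k$. If $\chi(\pm k)=0$, then $\sum n_P(k)=2$. So \eqref{van} implies that $W$ contains at most two non-Gorenstein points.

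(c) If $w_P(k)=1/r$ for some $k$, then $W$ is smooth on the chart at $P$. In that case all the values of $w_P$ are less than $1$, and $w_P(1)=\overline{a^{-1}}/r$, where $a$ is the weight of a coordinate which is a local parameter on $W$. This applies whenever $n_P(k)=1$ for all $k\not\equiv0\bmod r$. In particular, suppose that $W$ contains points of indices $r<r'<2r$ and that $\chi(\pm k)=0$ for $1\le k\le r'/2$. Then $W$ is smooth by (b), and $d=\sum w_P(1)-1$.

(d) The least positive value of $w_P$ is attained at the weight of a coordinate.

(e) Suppose that $\chi(k)=0$ for $-4\le k\le3$, $k\ne0$, and that $W$ contains a point $P$ of type $\frac18(3,5,7)$. Then $W$ contains another point whose index does not divide $3$. Otherwise $w_P(-4)<w_P(-1)$ and $w_P(-4)\le1-4d<w_P(\pm3)$, contrary to (d).
\end{case}

\begin{proposition}\label{finite}
The scheme $Z$ is finite in the cases \no{12}, \no{14}, \no{18}, \no{20}, \no{22}, \no{23}.
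\end{proposition}

\begin{proof}
Suppose not, take $W$ as in Lemma~\ref{curve}(2), and apply \ref{w}.

\emph{Cases \no{12}, \no{14}, \no{20}.} By (b) there are $n<n'\le5$ with $n\le d_3$ such that each index on $W$ divides $n$ or $n'$. Then \eqref{van} contradicts (a).

\emph{Case \no{18}.} Here $d<2/11$, and $P_{11}\in W$ by (a) with $(n,n')=(2,3)$. Put $w=w_{P_{11}}$. A monomial of weight $-1$ is $\alpha\gamma$ or has at least three factors. If $W$ has no point of index $2$, then
\[
w(3)=1+3d>1,\qquad w(7)\ge\tfrac12w(3)>\tfrac12,\qquad w(8)=1-3d>\tfrac13.
\]
Hence $w(-1)>1$, which contradicts $\chi(-1)=0$. If $W$ has a point of index $2$, then
\[
w(3)>w(8)\ge\tfrac13w(2)>\tfrac13,\qquad w(7)=1-4d>\tfrac14.
\]
Hence $w(-1)>1/2$, whereas $w(-1)=1/2-d$.

\emph{Case \no{22}.} Since $d<1/13$, the curve $W$ contains $P_{13}$ and a point $P'$ of index $r'\in\{2,3\}$. Put $w=w_{P_{13}}$. By \eqref{van} we have $w(-1-r')<w(-1)$, $w(-5)<w(1)$ and
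\[
w(-5)=1-5d-w_{P'}(1)<1-6d=w(7).
\]
This contradicts (d).

\emph{Case \no{23}.} As $\chi(5)=\chi(-4)$, we have $P_8\in W$ by (a). Then $P_9\in W$ by (e). By (c) the positive integer $72d$ lies in $\{27,45,63\}+\{56,16,32\}-72$, so $d\ge5/72$. But $\chi(5)=\chi(-4)$ gives $9d=w_{P_8}(5)-w_{P_8}(4)<1/2$.
\end{proof}

\section{The cases \no{14} and \no{20}}

\begin{proposition}\label{hyp}
Let $X$ be as in \ref{setup}, of type \no{12}, \no{14} or \no{20}. Then $R$ is the ring of a hypersurface $X_6\subset\PP(1,2,3^2,4)$, $X_8\subset\PP(1,2,3,4,5)$ or $X_{14}\subset\PP(2,3,4,5,7)$, respectively.
\end{proposition}

\begin{proof}
Let $P$ be the unique point of the largest index $r=4,5,5$. The scheme $Z$ is finite, and it contains $P$ because $r>d_3$. The right side of \eqref{len} is $2/r$, and any point other than $P$ would contribute more than $1/r$. So $Z$ is supported at $P$. By \eqref{dual} some $f_4\in R_r$ does not vanish at $P$. Then $R$ is a free module over $\CC[f_1,\dots,f_4]$ of rank $d_1d_2d_3rA^3=2$. Since $\omega_R=R(-7)$, it has a basis $1,y$ with $\deg y=d_1+d_2+d_3+r-7=3,4,7$. The only relation expresses $y^2$ in this basis.
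\end{proof}

This proves Theorem~\ref{tech} in the cases \no{14} and \no{20}.

\section{The cases \no{15}, \no{16} and \no{17}}
The first lemma also covers the case \no{19}, for later use. Let $W$ be as in Lemma~\ref{curve}(2), let $I\subset\OO_\Gamma$ be its ideal, and let $J$ be the annihilator of $I$. By duality, $J\simeq\omega_W(\delta)$.

\begin{lemma}\label{mult}
The curve $W$ is smooth and contains exactly two non-Gorenstein points, of indices $r<r'$. As a cycle, $\Gamma=mW$. The values are as follows.
\[
\begin{array}{|c|cccc|}\hline
&\no{15}&\no{16}&\no{17}&\no{19}\\\hline
r,r'&6,9&4,8&6,10&5,8\\
d&1/18&1/8&1/15&3/40\\
m&3&2&2&2\\\hline
\end{array}
\]
\end{lemma}

\begin{proof}
We use \eqref{van} and \ref{w}. Apply (a) with $n=6$ and $n=9$ in the case \no{15}, with $n=6$ and $n=10$ in the case \no{17}, and with $n=8$ and $(n,n')=(2,5)$ in the case \no{19}. We get $P_r,P_{r'}\in W$. By (c), $W$ is smooth and $d+1$ lies in
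\[
\{\tfrac16,\tfrac56\}+\{\tfrac19,\tfrac89,\tfrac49\},\qquad
\{\tfrac16,\tfrac56\}+\{\tfrac1{10},\tfrac9{10},\tfrac3{10}\},\qquad
\{\tfrac15,\tfrac45,\tfrac35\}+\{\tfrac38,\tfrac58,\tfrac78\},
\]
respectively. The condition $0<d<A\cdot\Gamma$ leaves only $\frac16+\frac89$, $\frac16+\frac9{10}$ and $\frac15+\frac78$.

In the case \no{16} we have $P_8\in W$ by (a) with $(n,n')=(3,4)$. By (e) there is a second point $P$, of index $2$ or $4$. Since $d<1/4$, we get $d=1/8$, so $8w_{P_8}(1)$ is odd. By (b), $w_{P_8}(k)<1$ for odd $k$. Hence $w_{P_8}$ takes the value $1/8$, and $W$ is smooth at $P_8$. Then $n_{P_8}(2)=1$, so $n_P(2)=1$. Thus $P$ has index $4$ and $W$ is smooth there.

Suppose that $\Gamma$ is reduced at the generic point of $W$. Then $J\to\OO_W$ is nonzero, and its divisor of zeros has degree $1/r+1/r'-\delta d$. In each case this is less than $1/r$. So the map is an isomorphism at the point of index $r$, and the local parameter of $W$ there has weight $\delta$. But $\delta$ is not prime to $r$ in the first three cases. In the case \no{19} the weight is $1$ and $\delta=2$. Hence $W$ has multiplicity at least $2$ in $\Gamma$.

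Comparing degrees, we are done unless $\Gamma=2W+W'$ in the case \no{15}. Then $W'$ has degree $1/18$, so it contains $P_6$ and $P_9$. Since $4/18<1/6+1/9$, we have $H^0(\OO_{W'}(k))=0$ for $1\le k\le4$. So $W'$ also satisfies \eqref{van}, and it has multiplicity at least $2$, a contradiction.
\end{proof}

\begin{proposition}\label{tors}
In the cases \no{15}, \no{16}, \no{17} the group $\Cl(X)$ has torsion.
\end{proposition}

\begin{proof}
Suppose that it is torsion free, so that Lemma~\ref{mult} applies. We claim that $L=I/I^2$ is a line bundle on $W$ with $L^{m-1}\simeq J$. If $m=2$, then $I^2=0$ and $I=J$. Let $m=3$. Being Gorenstein, $\Gamma$ is generically curvilinear, so $I^2\subset J\subset I$ and $I/J$ is a line bundle on $W$. Apply $\mathscr Hom(-,\OO_\Gamma)$ to the sequence of pure sheaves $0\to I/J\to\OO_\Gamma/J\to\OO_W\to0$. We find that multiplication $(I/J)^{\otimes2}\to J$ is an isomorphism. So $I^2=J$, and the claim follows.

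Thus $\deg L=-ed$, where $e=1,1,2$, respectively. Write $\{f_1,f_2\}=\{f,g\}$ with $\deg f=1,3,1$ and $\deg g=3,2,4$. Note that $\deg g=me$.

Let $N$ be $\II_W/\II_W^2$ modulo torsion. The natural map $\det N\otimes\omega_W\to\omega_\XX|_W$ vanishes exactly at the singular points of $\XX$ on $W$, because $W$ is smooth and these are isolated hypersurface singularities. Let $i\ge0$ be the degree of its divisor of zeros. In the cases \no{15} and \no{17} such points have index one, so $i\in\ZZ$. The kernel $K$ of $N\to L$ is a line bundle generated by $f$ and $g$, and
\[
\deg K=-7d+\tfrac1r+\tfrac1{r'}-i+ed=-d\deg f-i.
\]
If $f$ maps to zero in $K$, then $K\simeq\OO_W(-\deg g)$. This gives $i=\frac19,-\frac18,\frac15$, respectively, which is impossible. Hence $i=0$ and $f$ generates $K$. So $\XX$ and the surface $M=\{f=0\}$ are smooth along $W$.

Therefore $W$ is a Cartier divisor on $M$, and $mW$ is the divisor of $g$. The line bundle $\OO_M(W)\otimes\OO(-e)$ is then $m$-torsion. It is not trivial, since $H^0(\OO_M(e))=(R/f)_e=0$. So $M$ has a connected \'etale cyclic cover of degree $m$.

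Now we use the local Lefschetz theorem \cite[Exp.~X, 2.1, 2.6, 3.4]{SGA}. If a Cohen--Macaulay singularity of dimension $4$ is a local complete intersection off the closed point, then its punctured germ and the punctured germ of a Cartier divisor on it have the same finite \'etale covers. This applies to the cones $\Spec R$ and $\Spec R/(f)$. The covers of $\XX$ and of $M$ are those covers of the punctured cones which split over a general $\CC^*$-orbit. So our cover extends to $\XX$, and $\Pic(\XX)\subset\Cl(X)$ has torsion, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech} in the cases \no{15}, \no{16}, \no{17}]
By Propositions~\ref{tors} and~\ref{known}(3), the case \no{15} does not occur, and $X=X'/\mumu_2$ in the other two. By Proposition~\ref{hyp}, $X'$ is $X_6\subset\PP(1,2,3^2,4)$ or $X_8\subset\PP(1,2,3,4,5)$. The numbers $h^0(kA)$ and $h^0(kA+\Xi)$ show that the coordinates have characters $(1,1,1,0,1)$ or $(0,1,1,1,1)$. Composing the first action with $-1\in\CC^*$ gives $(0,1,0,1,1)$. The equation of $X_6$ is invariant, since there are seven invariant monomials of degree $6$ and $h^0(6A)=6$. The equation of $X_8$ is invariant, since it contains the square of a coordinate.
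\end{proof}

\section{The cases \no{18} and \no{19}}

\begin{case}\label{nine}
Consider the equations
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
v_0^2=l_0c_1-l_1c_0,& v_0c_1-v_1c_0=Ql_0^2,& c_1^2-c_0c_2=Ql_0v_0,\\
v_0v_1=l_0c_2-l_1c_1,\quad& v_0c_2-v_1c_1=Ql_0l_1,\quad& c_1c_2-c_0c_3=Q(l_0v_1+l_1v_0),\\
v_1^2=l_0c_3-l_1c_2,& v_0c_3-v_1c_2=Ql_1^2,& c_2^2-c_1c_3=Ql_1v_1,
\end{array}
\]
with the degrees
\[
\begin{array}{|c|ccccccccc|}\hline
&l_0&l_1&v_0&v_1&c_0&c_1&c_2&c_3&Q\\\hline
\no{18}&3&6&4&7&2&5&8&11&3\\
\no{19}&2&3&4&5&5&6&7&8&6\\\hline
\end{array}
\]
In the case \no{18} the coordinates are $l_0$, the $v_i$, the $c_i$ and one more variable of degree $3$, while $l_1$ and $Q$ are forms in them. In the case \no{19} the coordinates are the $l_i$, $v_i$, $c_i$, and $Q$ is a form in them.
\end{case}

\begin{lemma}\label{three}
Suppose that the equations of the first column hold in a factorial ring and that $l_0,l_1$ are nonzero and coprime. Then all nine hold for some $Q$.
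\end{lemma}

\begin{proof}
Put $D_i=v_0c_{i+1}-v_1c_i$. The first column gives $l_0D_1=l_1D_0$ and $l_0D_2=l_1D_1$, whence the second column. The left sides of the third column, multiplied by $l_0$, equal $v_0D_0$, $v_0D_1+v_1D_0$ and $v_1D_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech} in the case \no{19}]
Put $l_0=f_1$ and $l_1=f_2$. By Lemma~\ref{mult}, $W$ is the stack $\PP(5,8)$, with coordinates $\sigma,\tau$ of degrees $5,8$. Line bundles on it are determined by their degrees. So $\OO_W(1)=\OO_{\PP(5,8)}(3)$ and $I=J=\OO_{\PP(5,8)}(-7)$. By Lemma~\ref{curve}(2) the sequence
\[
0\longrightarrow\bigoplus H^0(I(k))\longrightarrow S\longrightarrow\bigoplus H^0(\OO_W(k))\longrightarrow0
\]
is exact. The ring on the right is generated by $\sigma^3,\sigma^2\tau,\sigma\tau^2,\tau^3$, in degrees $k=5,6,7,8$. The ideal on the left has square zero and is spanned by the monomials $\sigma^i\tau^j$ with $i+j\equiv1\bmod3$. It is generated by $v_0=\sigma$ and $v_1=\tau$, in degrees $4$ and $5$, and it vanishes in degrees $6$ and $7$. Thus, for any lifts $c_i$ of $\sigma^{3-i}\tau^i$, the ring $S$ is defined by the equations \ref{nine} with $l_0=l_1=0$. It remains to lift the first column to $R$.

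Lift $v_0,v_1$ to $R$ and write
\[
v_0^2=l_0F_0-l_1G_0,\qquad v_0v_1=l_0F_1-l_1G_1,\qquad v_1^2=l_0F_2-l_1G_2.
\]
Multiplication defines a map $I^{\otimes2}\to\II_\Gamma/\II_\Gamma\II_W=\OO_W(-2)\oplus\OO_W(-3)$. By degrees its components are multiples of $\tau$ and of $\sigma$. The map does not vanish at $P_5$ or $P_8$, because there $\II_W=(y,z)$ and $\II_\Gamma=(y^2,z)$ in suitable coordinates. So both components are nonzero. After scaling $l_0$ and $l_1$ we have
\[
F_i|_W=\sigma^{2-i}\tau^{i+1},\qquad G_i|_W=\sigma^{3-i}\tau^i.
\]
Hence $G_1-F_0$ and $G_2-F_1$ lie in $(l_0,l_1)$.

We may add $(l_1E_i,l_0E_i)$ to $(F_i,G_i)$, where $E_i\in R_{3+i}$. Using $E_0$ and $E_1$ we make $G_1=F_0$. Since $R_4=\langle v_0,l_0^2\rangle$, we then have $G_2-F_1\equiv\lambda l_1v_0\bmod l_0$ with $\lambda\in\CC$. Replace $v_0$ by $v_0+\mu l_0^2$, and restore $G_1=F_0$ by means of $E_1=2\mu v_0+\mu^2l_0^2$. This replaces $\lambda$ by $\lambda-2\mu$. So we may assume that $\lambda=0$, and using $E_2$ we make $G_2=F_1$. Now $(c_0,\dots,c_3)=(G_0,F_0,F_1,F_2)$ satisfies the first column, and Lemma~\ref{three} applies.
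\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech} in the case \no{18}]
We use Proposition~\ref{finite} and the valuation $\nu=\nu_7$ of \ref{val}. Put $c_0=f_1$. Up to a scalar $\ini(c_0)=\beta^3$, and the initial ideal of $Z$ is $(\alpha,\beta^3,\gamma^2)$. So $\OO_Z$ has the basis $1,\beta\gamma,\beta^2,\gamma,\beta,\beta^2\gamma$, of weights $0,4,5,7,8,1$. By \eqref{dual}, $\bar R_k=H^0(\OO_Z(k))$ for $k\ge2$. Hence $\bar R$ has generators of degrees $4,5,7,8,11$. Over the last one it is free, with a basis in degrees $0,4,5,7,8,12$. The equations \ref{nine} modulo $c_0$ and $R_3$ define a ring spanned over $\CC[c_3]$ by $1,v_0,c_1,v_1,c_2,v_0c_2$. So it suffices to find lifts of the generators which satisfy \ref{nine}.

Choose $v_0\in R_4$ and $c_1\in R_5$ with $\ini(v_0)=\beta(\gamma+\kappa\beta^5)$, $\kappa\in\CC$, and $\ini(c_1)=\beta^2$. Since $v_0^2=0$ in $\bar R$, we can write
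\[
v_0^2=l_0c_1-l_1c_0,\qquad l_0\in R_3,\quad l_1=H+c_0(\lambda v_0+\mu c_0^2),
\]
where $H\in\operatorname{Sym}^2R_3$. Here $l_0\ne0$, because $c_0$ is prime. Moreover, $l_0$ does not divide $H$. Otherwise the prime $l_0$ would divide a factor $v_0-\lambda'c_0^2$ of $v_0^2+\lambda v_0c_0^2+\mu c_0^4$, although $R_1=0$. In particular, $l_0$ and $l_1$ are coprime.

The ring $R/(c_0)$ is free over $\operatorname{Sym}R_3$, with a basis lifting one of $\bar R$. So modulo $c_0$ we have $v_0c_1\equiv C'$ and $c_1^2\equiv Cv_0+l'x_7$. Here $x_7$ is the basis element of degree $7$, and $l',C,C'$ are linear, quadratic and cubic forms in $R_3$. From $l_0c_1^2\equiv v_0\cdot v_0c_1$ we get $l'=0$ and $C'=l_0C$. Define $v_1$ and $c_2$ by
\[
v_0c_1=c_0v_1+l_0C,\qquad c_1^2=c_0c_2+v_0C.
\]
Then $\ini(v_1)=\gamma+\kappa\beta^5$ and $\ini(c_2)=\beta$, so they lift generators of $\bar R$. The three relations imply
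\[
v_0v_1=l_0c_2-l_1c_1,\qquad l_0(c_1c_2-Cv_1)=l_1Cv_0+c_0(v_1^2+l_1c_2).
\]
Reduce the last one modulo $c_0$ and take the coefficient of $v_0$. We see that $l_0$ divides $HC$, and hence $C$. Therefore $v_1^2+l_1c_2=l_0c_3$ for some $c_3\in R_{11}$. The left side contains the monomial $\gamma^2$, and $\nu(l_0)\ge10$. So $c_3(P_{11})\ne0$, and $c_3$ is the last generator. Lemma~\ref{three} finishes the proof.
\end{proof}

\section{The case \no{23}}\label{s23}

\begin{case}\label{eq23}
The coordinates are $a,b$ of degrees $3,4$ and $x_5,y_5,y_6,x_7,y_7,x_8,x_9$ of the indicated degrees. Let $\tau\in\{0,1\}$, and put $y_6'=y_6+\tau a^2$, $x_7'=x_7-\tau ab$. The equations are
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{rlrl}
1)&x_5y_5=ax_7+by_6,&7)&x_7'y_7=ay_5y_6'+bx_5^2,\\
2)&x_5y_6=by_7+a^2y_5,&8)&y_5x_8=y_6'y_7+ax_5^2,\\
3)&y_5y_7=y_6y_6'+abx_5,\qquad&9)&y_6x_8=y_7^2+a^3x_5,\\
4)&x_5y_7=bx_8+a^2y_6',&10)&x_7'x_8=x_5^3+ay_6'^2,\\
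5)&y_5x_7=ax_9+b^3,&11)&x_5x_9=x_7^2+by_5^2+\tau b^2y_6,\\
6)&x_7'y_6=ay_5^2+b^2x_5,&12)&y_6x_9=y_5^3+\tau by_5y_6+b^2x_7,\\
13)&\multicolumn{3}{l}{y_7x_9=y_6'(y_5^2+\tau by_6)+bx_5x_7+ab^2(y_5+\tau x_5),}\\
14)&\multicolumn{3}{l}{x_8x_9=x_5^2x_7+y_5y_6'^2+\tau by_6'y_7+ab(x_5y_5+\tau x_5^2+by_6').}
\end{array}
\]
Where $ab\ne0$, they all follow from 1)--5). Indeed, 6) and 7) come from expanding $x_5y_5y_6$ and $x_5y_5y_7$ in two ways. For 8)--10) multiply by $b$ and use 4). For 11)--14) multiply by $a$ and use 5).
\end{case}

\begin{case}\label{Z23}
Put $a=f_1$ and $b=f_2$. Let $\nu$ and $\nu'$ be the valuations of \ref{val} at $P_8$ and $P_9$. By Proposition~\ref{finite}, the initial forms of $a,b,f_3$ have no common zeros off the origin. Hence $\ini(a)$ contains $\alpha$ at $P_8$, and $\ini(b)$ contains $\alpha$ at $P_9$. The local rings of $Z$ are $\CC[\gamma]/(\gamma^4)$ at $P_8$ and $\CC[\gamma]/(\gamma^3)$ at $P_9$.

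By \eqref{dual}, $\bar R_k=H^0(\OO_Z(k))$ for $k>5$. The line $\bar R_5$ is the kernel of the trace on $H^0(\OO_Z(5))$, and the trace is nonzero on the socle of each local ring. So $\bar R_5$ projects nontrivially to both points. Consequently $\bar R$ is generated in degrees $5,6,7,7,8,9$, and $\bar R_{10}=\bar R_{11}=0$. Moreover, initial forms identify $R_5$ with $\langle\beta,\gamma^3\rangle$ at $P_8$ and with $\langle\beta,\gamma^2\rangle$ at $P_9$.
\end{case}

\begin{lemma}\label{red}
The curve $\Gamma$ is reduced and has at most two components. Each of them contains $P_8$ and $P_9$.
\end{lemma}

\begin{proof}
Let a component of degree $d$ meet $f_3=0$ with multiplicities $i\le4$ and $j\le3$ on the two charts. Then $5d=i/8+j/9$ and $72d\in\ZZ$, so $5$ divides $9i+8j$. Hence $(i,j)=(1,2)$, $(3,1)$ or $(4,3)$. The sum over the cycle $\Gamma$ is $(4,3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech} in the case \no{23}]
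Since $\bar R_{10}=0$, a nonzero quadratic form in $R_5$ lies in $(a,b)$. Factoring it, we get
\[
x_5y_5=ax_7+by_6,\qquad x_5,y_5\in R_5\setminus0.
\]
Compare initial forms. At $P_9$ we find $\nu'(x_7)=1$. At $P_8$ a term with $\alpha$ cannot cancel, so $\nu(x_7)>1$, $\nu(y_6)=2$, and $\ini(x_5y_5)$ is proportional to $\gamma^2\ini(b)$.

Since $\bar R_{11}=0$, we have $x'y_6=by_7+aF$ with $x'\in R_5\setminus0$ and $F\in R_8$. In the same way $F(P_8)=0$, $\nu(y_7)=1$, and $\gamma\ini(x')$ is proportional to $\ini(b)$ at $P_8$. Hence $x'$ is proportional to $x_5$ or $y_5$, and we may assume that $x'=x_5$. The elements of $R_8$ vanishing at $P_8$ form the space $aR_5+\CC b^2$. After changing $y_7$ we therefore have $x_5y_6=by_7+a^2L$ with $L\in R_5$. At $P_9$ this gives $\nu'(y_7)>1$. Thus $y_6,x_7,y_7$ lift the generators of $\bar R$ of degrees $6,7,7$.

On $\Gamma$ we have $x_5y_5=0$. By Lemma~\ref{red}, $\Gamma=\Gamma_1+\Gamma_2$, where $y_5$ vanishes only on $\Gamma_1$ and $x_5$ only on $\Gamma_2$. So $x_5,y_5$ is a basis of $R_5$. Adding a multiple of $a^2$ to $y_6$, and of $ab$ to $x_7$, we make $L=cy_5$ with $c\in\CC$. Here $c\ne0$, because $b$ is prime. As $a$ and $b$ are coprime, the two relations give an element $T\in R_9$ with
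\[
y_5y_7=y_6^2+aT,\qquad x_7y_6=bT+cay_5^2,\qquad x_7y_7=x_5T+cay_5y_6.
\]
The first of these shows that $\nu'(aT)\ge12$. So $T(P_9)=0$, and
\[
T=\tau_1bx_5+\tau_2by_5+\tau ay_6+\tau_3a^3,\qquad \tau_i,\tau\in\CC.
\]
On $\Gamma$ we now have $x_5y_6=x_7y_6=x_7y_7=0$. It follows in turn that $y_6$ vanishes only on $\Gamma_1$, $x_7$ only on $\Gamma_2$, and $y_7$ only on $\Gamma_1$. Hence $x_5y_7$ and $y_5x_7$ lie in $(a,b)$.

Modulo $b$ write $x_5y_7\equiv ca^2(y_6+\tau a^2)+aG$ with $G\in R_9$. Multiplying by $y_6$ gives $y_6G\equiv c\tau_3a^5$. So $G$ vanishes on $\Gamma_2\ni P_9$, and $G\equiv a(\kappa y_6+\kappa'a^2)$. Then $b$ divides $\kappa y_6^2+\kappa'a^2y_6-c\tau_3a^4$. Since $b$ is prime and $R_2=0$, this binary form is zero. Thus $\tau_3=0$, and
\[
x_5y_7=bx_8+ca^2(y_6+\tau a^2)\qquad\text{for some }x_8\in R_8.
\]
Modulo $a$ write $y_5x_7\equiv\tau_1b^3+bG'$ with $G'\in R_8$. Multiplying by $y_6$ gives $y_6G'\equiv\tau_2by_5^2$. So $G'$ vanishes on $\Gamma_2\ni P_8$, and $G'\equiv\kappa''b^2$. Then $\tau_2y_5^2\equiv\kappa''by_6$. Restricting to $\Gamma$ we get $\tau_2=0$, and hence $\kappa''=0$. Thus
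\[
y_5x_7=ax_9+\tau_1b^3\qquad\text{for some }x_9\in R_9.
\]
We have $\nu(x_8)=\nu'(x_9)=0$, so these are the last two generators. Also $\tau_1\ne0$, since the prime $a$ does not divide $x_7y_6$.

Eliminating $y_7$ gives
\[
x_5y_5y_6=by_6^2+ca^2y_5^2+\tau_1ab^2x_5+\tau a^2by_6.
\]
The exponent vectors of these five monomials are linearly independent. Rescaling the variables, we obtain $c=\tau_1=1$ and $\tau\in\{0,1\}$. So 1)--5) hold, and with them all of \ref{eq23}. Modulo the regular sequence $a,b,x_5+y_5$, these equations define a ring spanned by $\{1,x_5,y_6,y_7\}\cdot x_8^n$ and $\{1,x_5,x_7\}\cdot x_9^n$. This matches the Hilbert function of $\bar R$ found in \ref{Z23}. So they are the defining relations of $R$.
\end{proof}

\begin{example}\label{ex23}
Fix $\tau\in\{0,1\}$. Take the closure of the part $ab\ne0$ of the affine scheme \ref{eq23}, and remove the origin. We get an irreducible fourfold $U$.

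Where $a\ne0$, the equations 1), 2), 5), 9) identify $U$ with the smooth hypersurface
\[
(y_6x_8-y_7^2)y_7=a^3bx_8+a^5y_6'.
\]
It has one nonfree $\CC^*$-orbit, of type $\frac13(1,2,1)$. Where $a=0\ne b$, we have $y_5\ne0$. There 1), 2), 4), 5), 11) identify the divisor $a=0$ with the smooth irreducible threefold $x_5(x_9-\tau by_5)=by_5^2+b^6/y_5^2$, and the action is free. Where $a=b=0$ and $(x_5,y_5)\ne0$, the equations define a smooth surface with free action, so $U$ is smooth there too. Only the $x_8$-axis and the $x_9$-axis remain. On each of them five of the equations have independent differentials, and the transversal coordinates are $a,x_5,y_7$ and $b,y_5,x_7$. Both axes lie in $U$, since they lie in each of the two components of the surface $a=b=0$.

Thus $U$ is smooth, and $X=U/\CC^*$ is terminal with basket $(3,8,9)$. The divisors $a=0$ and $x_8=0$ are prime, and their complement is open in $\CC^4$. So $\Pic(U)=0$, $\Cl(X)=\ZZ A$, and $X$ is rational. Hence $-K_X=qA$ with $q>0$, and $q\le19$ by \cite{Su}. The types of the points give $q\equiv7\bmod72$. So $q=7$.
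\end{example}

\begin{proof}[Proof of Corollary~\ref{rat}]
By \cite[Th.~1.1 and 1.5]{P25}, such a threefold has $\qQ(X)=7$, $h^0(A)=0$ and $h^0(3A)\le1$. So it is of type \no{19}, \no{20} or \no{23}. The fraction field of $R$ is generated by four homogeneous elements in the case \no{19} (namely $l_0,v_0,c_0,c_1$) and in the case \no{23} (namely $a,y_6,y_7,x_8$). These threefolds are therefore rational.
\end{proof}

\section{The case \no{22}}

\begin{case}\label{eq22}
The coordinates are $t,s$ of degrees $1,6$ and $x_7,\dots,x_{13}$. Put $\Lambda=\CC[t,s]$, and let $p_k\in\Lambda_k$ for $k=3,4,8$. Put
\[
x_8'=x_8+p_8,\qquad x_9'=x_9+sp_3,\qquad x_{10}'=x_{10}+sp_4,\qquad x_{11}'=x_{11}-p_3x_8'.
\]
The equations are
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{rlrl}
1)&x_7x_9'-x_8x_8'=sx_{10}',&6)&x_7x_{11}-x_8'x_{10}'=sx_{12},\\
2)&x_7x_{10}-x_8'x_9=sx_{11},&7)&x_8x_{12}-x_{10}'(x_{10}'-p_3x_7)=sx_7^2,\\
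3)&x_8x_{10}-x_9x_9'=s^3,&8)&x_9'x_{12}-x_{10}'x_{11}'=sx_7x_8',\\
4)&x_8x_{11}-x_9x_{10}'=s^2x_7,&9)&x_{10}x_{12}-x_{11}x_{11}'=sx_8'^2,\\
5)&x_9'x_{11}-x_{10}x_{10}'=s^2x_8',\qquad&10)&x_7x_{12}-x_8'x_{11}'=sx_{13},\\
11)&\multicolumn{3}{l}{x_8x_{13}=x_7^3-sx_7x_8'+(x_{10}'-p_3x_7)(x_{11}'+p_4x_7),}\\
12)&\multicolumn{3}{l}{x_9'x_{13}=x_7^2x_8'+x_{11}'(x_{11}'+p_4x_7),}\\
13)&\multicolumn{3}{l}{x_{10}x_{13}=x_7x_8'^2+x_{11}'(x_{12}+p_4x_8'),}\\
14)&\multicolumn{3}{l}{x_{11}x_{13}=x_8'^3+x_{12}(x_{12}+p_4x_8').}
\end{array}
\]
Where $s\ne0$, they all follow from 1), 2), 3), 6), 10). Indeed, 4) and 5) are the syzygies between the $2\times2$ minors 1)--3). For 7)--9) multiply by $s$ and use 6). For 11)--14) multiply by $s$ and use 10).
\end{case}

Put $t=f_1$, $s=f_2$, $x_7=f_3$. At $P_{13}$ we use the valuations $\nu'=\nu_{-1}$ and $\nu=\nu_2$. They give $\alpha,\beta,\gamma$ the orders $12,1,6$ and $2,11,1$, respectively.

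\begin{lemma}\label{S22}
We may take $\alpha=t$ and $\gamma=x_7$. The ring $S$ is a domain with generators
\[
x_k=\xi\eta^{k-7}\quad(7\le k\le12),\qquad x_{13}=\xi\eta^6+\kappa\xi^2/\eta,
\]
where $\xi,\eta$ are algebraically independent and $\kappa\in\CC^*$. Their lifts to $R$ satisfy $\nu'(x_k)=13-k$.
\end{lemma}

\begin{proof}
By Proposition~\ref{finite} and \ref{val}, the $\nu'$-initial forms of $t,s,x_7$ have orders $12,7,6$ and no common zeros off the origin. That of $s$ is divisible by $\beta$. So $x_7$ contains $\gamma$, $t$ contains $\alpha$, and $\OO_Z=\CC[\beta]/(\beta^7)$. By \eqref{dual}, $\bar R$ is generated by $x_k=\beta^{13-k}$, $8\le k\le13$, and $\bar R_k=0$ for $14\le k\le19$. Hence $\dim S_k=1$ for $7\le k\le19$.

Let a component of $\Gamma$ of degree $d$ meet $x_7=0$ with multiplicity $i\le7$. Then $7d=i/13$ and $78d\in\ZZ$, so $i=7$. Thus $\Gamma$ is integral and $S$ is a domain. After scaling we have $x_7x_{k+1}=x_8x_k$ in $S$ for $8\le k\le11$, that is, $x_k=\xi\eta^{k-7}$. The space $S_{21}$ has the basis $x_7^3,x_9x_{12}$. So we can scale $x_{13}$ to get $x_8x_{13}=x_9x_{12}+\kappa x_7^3$. As $\dim S=2$, the elements $\xi,\eta$ are independent. If $\kappa=0$, then $S$ is the cone over a rational normal sextic, which is not Gorenstein.
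\end{proof}

In what follows $\ini$ refers to $\nu$, and we trivialize $\OO(1)$ on the chart so that $x_{13}(P_{13})=1$. Put $\theta=\kappa\gamma^2$ and $V=\Lambda+\sum_{k=7}^{12}\Lambda x_k$. Note that $R_k\subset V$ for $k\le12$.

\begin{lemma}\label{quad}
After changing $s,x_8,\dots,x_{12}$ by multiples of $t$, we have
\[
\ini(x_k)=\gamma\theta^{k-7}\quad(7\le k\le11),\qquad \ini(x_{12})=\gamma\theta^5+\ini(s)/\gamma.
\]
Moreover, the following elements lie in $V$:
\begin{equation}\label{inV}
\begin{gathered}
x_ix_{j+1}-x_{i+1}x_j\quad(7\le i<j\le10),\qquad x_7x_{12}-x_8x_{11}-sx_{13},\\
x_ix_{12}-x_{i+1}x_{11}-\kappa sx_7x_{i-1}\quad(i=8,9,10).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $\nu(s)\ge12$ and $\nu(x_k)\ge2k-13$ for $k\le12$, and forms of order less than $11$ do not involve $\beta$. So the relations of $S$ give $\ini(x_k)\equiv\gamma\theta^{k-7}\bmod\alpha$ for $k=8,\dots,11$ in turn. The terms with $\alpha$ are removed by subtracting multiples of the $t^jx_{k-j}$.

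Write $x_7x_{12}-x_8x_{11}=sF+tG$. The left side contains $\beta\gamma$. So $s$ contains $\beta\gamma$, and we can scale $s$ to have $F(P_{13})=1$. The part of $tG$ of order $12$ is a combination of the $\alpha^j\gamma^{12-2j}$, $1\le j\le6$. We absorb it by adding a multiple of $t^6$ to $s$ and multiples of the $t^jx_{12-j}$ to $x_{12}$. This gives $\ini(x_{12})$.

Define the \emph{level} of $f\in R_n$ as the integer $(2n-\nu(f))/13$. The forms $\alpha,\ini(s),\gamma$ are algebraically independent, so nonzero forms in $\Lambda$ have level $0$. The ring $R$ is free over $\Lambda$, and in degrees at most $22$ it has the following basis.
\[
\begin{array}{c|l|l}
\text{level}&\text{basis elements}&\text{degrees of their initial forms in }\gamma\\\hline
0&1&0\\
1&x_7,\dots,x_{12}&1,3,\dots,11\\
2&x_{13};\ x_7^2,\dots,x_7x_{12};\ x_8x_{12},x_9x_{12},x_{10}x_{12}&0;\ 2,\dots,12;\ 14,16,18\\
3&x_7x_{13},\ x_7^3,\ x_7^2x_8&1,3,5
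\end{array}
\]
Here the initial forms are viewed in $\CC[\alpha,\ini(s),\gamma^{\pm1}]$. Within each level they are linearly independent over $\CC[\alpha,\ini(s)]$. Hence an element of degree at most $22$ and level at most $1$ lies in $V$. In each element of \eqref{inV} the terms have level $2$ and their initial forms cancel.
\end{proof}

\begin{lemma}\label{scroll}
There are $a_i\in x_{7+i}+\CC t^{7+i}$ and $b_i\in x_{8+i}+\CC t^{8+i}$, $0\le i\le4$, such that $a_ib_j-a_jb_i=sN_{ij}$ with $N_{ij}\in R$. The coefficient of $x_{10}$ in $N_{01}\in V$ is nonzero, and $N_{12}\in\Lambda+\Lambda x_8+\Lambda x_9+\Lambda x_{10}$.
\end{lemma}

\begin{proof}
The ring $R/(s)$ is a domain, because $S$ is. Set $s=0$ and $t=1$. Then $x_7,\dots,x_{12}$ define a surface in $\CC^6$. By \eqref{inV} its closure in $\PP^6$ meets the hyperplane at infinity in the rational normal quintic, as a scheme. So it is a nondegenerate surface of degree $5$. By del Pezzo's theorem \cite{EH} it is a rational normal scroll, possibly a cone, and it is defined by the minors of a $2\times5$ matrix of linear forms. After row and column operations this matrix restricts to the standard matrix of the quintic. This gives the $a_i$ and $b_i$.

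The minors $a_0b_1-a_1b_0$ and $a_0b_3-a_3b_0$ contain $\gamma\beta^4$ and $\gamma\beta^2$, and $\nu'(s)=7$. So $\nu'(N_{01})=3$ and $\nu'(N_{03})=1$. Hence $x_{10}$ occurs in $N_{01}$ and $x_{12}$ occurs in $N_{03}$.

Now set $t=1$ and work over the field $\CC(s)$. Let $\Sigma\subset\PP^6$ be the closure of the surface defined by $x_7,\dots,x_{12}$, and let $u$ be the homogenizing coordinate. The part of top degree in the $x_k$ of any relation over $\Lambda$ is satisfied by the initial forms. So $\Sigma\cap\{u=0\}$ contains the curve $(\gamma:\gamma\theta:\dots:\gamma\theta^4:\gamma\theta^5+s/\gamma)$. Letting $\gamma\to\infty$, we see that $\Sigma$ contains the point where only $x_{12}$ is nonzero.

Let $\mm$ be the maximal ideal of $\Sigma$ at this point, and put $x_{12}=1$. The homogenized relation $a_0b_3-a_3b_0=suN_{03}$, in which $N_{03}$ is a unit, gives $u\in\mm^2$. The last line of \eqref{inV} then gives $x_8,x_9,x_{10}\in\mm^2$. So $x_7,x_{11}$ are regular parameters, and by the same relation $u$ has order exactly $2$. Since $suN_{12}=a_1b_2-a_2b_1\in\mm^4$, we get $N_{12}\in\mm^2$. So $N_{12}$ does not involve $x_{12}$, $x_{11}$ or $x_7$.
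\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech} in the case \no{22}]
We may change the $a_i$ and $b_i$ by elements of $s\Lambda$. Changing $a_1,a_2,b_2$ removes $x_{10},x_9,x_8$ from $N_{12}$, so that $N_{12}=g\in\Lambda_{12}$. Changing $a_0,b_0$ removes $x_9,x_8$ from $N_{01}$. The change $(b_1,a_2)\mapsto(b_1-s\epsilon,a_2+s\epsilon)$, $\epsilon\in\Lambda_3$, removes $x_7$ from $N_{01}$ and keeps $N_{12}$ in $\Lambda$. Rename $a_0,a_1,a_2,b_2,N_{02}$ as $x_7,\dots,x_{11}$. After scaling $s$ we have
\[
x_7x_9'-x_8x_8'=sx_{10}',\qquad x_7x_{10}-x_8'x_9=sx_{11},\qquad x_8x_{10}-x_9x_9'=sg,
\]
where $x_8'=x_8+p_8$, $x_9'=x_9+n$, $x_{10}'=x_{10}+m$ with $p_8,n,m\in\Lambda$. It follows that $x_8x_{11}=x_9x_{10}'+gx_7$.

Restrict to the scroll $s=0$, $t=1$, and put $\rho=b_i/a_i$. There every element of $V$ is a polynomial in the independent variables $\rho$ and $x_7$, and
\[
x_8=\rho x_7-p_8,\qquad x_9=\rho x_8-n,\qquad x_{10}=\rho x_9.
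\]
So the quadratic polynomial $x_8$ divides $gx_7-n(m-\rho n)$. Hence $g$ and $n$ vanish on the scroll, that is, $g=sg'$ and $n=sp_3$. Then $x_{11}=\rho x_{10}'$ on the scroll. So 6) holds with a new element $x_{12}\in R_{12}\subset V$, and we compute
\[
x_8x_{12}=g'x_7^2+x_{10}'(x_{10}'-p_3x_7).
\]
On the scroll $x_8$ therefore divides $g'x_7^2+m(m-p_3x_7)$, which does not involve $\rho$. Hence $g'=\kappa's$ and $m=sp_4$, with $\kappa'\in\CC$. Now $x_{12}=\rho^2(x_{10}-p_3x_7)$ on the scroll, and so $x_7x_{12}=x_8'x_{11}'$ there. Thus 10) holds with a new element $x_{13}\in R_{13}$.

The computation which leads to 11) gives $x_8x_{13}=\kappa'x_7^3+x_{10}x_{11}$ in $S$. So the images of the new $x_k$ in $S$ are $\xi\eta^{k-7}$ for $k\le12$, and $\xi\eta^6+\kappa'\xi^2/\eta$ for $k=13$. Since $\dim S_{13}=1$, Lemma~\ref{S22} gives $\kappa'=\kappa\ne0$, and these elements generate $S$. Multiplying $s,x_7,\dots,x_{10}$ by $\kappa$ and rescaling the other data accordingly, we make $\kappa'=1$. Then all the equations \ref{eq22} hold. Modulo $t,s,x_7$ they define a ring spanned over $\CC[x_{13}]$ by the seven elements $1,x_8,\dots,x_{12},x_8x_{12}$. As $\bar R$ is free of rank $7$ over $\CC[x_{13}]$, they are the defining relations of $R$.
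\end{proof}

\begin{example}\label{ex22}
Take $p_3=p_4=0$ and $p_8=t^8$. Let $U$ be the closure of the part $s\ne0$ of the affine scheme \ref{eq22}, with the origin removed. Where $(s,x_8)\ne0$, it is the hypersurface
\[
x_7x_8x_9=x_8^3+t^8x_8^2+sx_9^2+s^4,
\]
which is smooth there. If $s=x_8=0$, then $x_7=x_9=x_{10}=x_{11}=0$ and $x_{12}^2=-t^{24}$. At such a point the differentials of 6), 7), 8), 10), 14) are independent if $t\ne0$, and those of 10)--14) are independent if $t=0$. So $U$ is smooth.

There are three nonfree orbits. They are $\{t=x_7=x_9=0,\ s\ne0\}$, $\{t=x_7=x_8=0,\ s\ne0\}$ and the $x_{13}$-axis, of types $\frac12(1,1,1)$, $\frac13(1,2,1)$ and $\frac1{13}(1,12,7)$. The divisors $s=0$, $x_8=0$, $x_9=0$ are prime, and their complement is open in $\CC^4$. As in Example~\ref{ex23}, $U/\CC^*$ is a $\QQ$-Fano threefold whose index is congruent to $7$ modulo $78$, and so equals $7$. This completes the proof of Theorem~\ref{main}.
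\end{example}

\end{document}
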